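\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand*{\hatH}{\mathcal{H}}

\begin{document}
\title{Long-Range Order in Hexagonal Spin Ice with Untruncated Dipole Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hexagonal (kagome) and square spin ice with long-range (LR) dipole interaction are studied analytically in the thermodynamic limit, without a cutoff. It is proved that hexagonal spin ice has exactly six periodic ground states and that their $\sqrt3\times\sqrt3$ magnetic order persists at positive temperature. The model therefore has a phase transition, which had so far been inferred from simulations. The result holds for point dipoles and for islands of finite size, and it applies to every Gibbs state with the periodicity of the ground states. Explicit temperature bounds are obtained for point dipoles and needles. For needles of relative length $\lambda\to1$, it is established that magnetic charges remain ordered up to a temperature independent of $\lambda$, whereas the magnetic order parameter falls from one to zero on the scale $(1-\lambda)^2$. Between these scales the entropy tends to $0.1077$ per spin.
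\end{abstract}

\maketitle

\section{Introduction}

A phase transition is a property of an infinite system, while the density of states can be sampled only for a finite number $N$ of particles. The passage to $N\to\infty$ is particularly delicate in artificial spin ice \cite{Wang,Nisoli}, where the dipole interaction is frustrated, changes sign, and decays only as $r^{-3}$.

With nearest neighbor interaction, hexagonal spin ice is equivalent to the kagome Ising antiferromagnet. It has no transition and retains an entropy of $0.502$ per spin \cite{Kano,Wills}. Shevchenko, Makarov, Andriushchenko, and Nefedev \cite{Source} compared this model with the LR model by Wang--Landau sampling of finite arrays. From the growth of a specific heat peak with $N$, they concluded that the LR model has a phase transition. The dependence on the cutoff radius was later examined in \cite{Andr}.

The most detailed picture is due to M\"oller and Moessner \cite{MM} and Chern, Mellado, and Tchernyshyov \cite{CMT}. Their simulations show that magnetic charges order first and that a sixfold degenerate ``loop'' state appears on further cooling. A multipole expansion in \cite{MM} predicts the two temperature scales for nearly touching islands. In a subsequent numerical study \cite{CT}, the loop states of point dipoles were identified as ground states from the lowest eigenvalue of the interaction matrix. To our knowledge, neither type of order has been proved at any positive temperature.

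Rigorous results on Coulomb and dipole systems on square and cubic lattices have been obtained from reflection positivity \cite{FILS,FS,GLL,Giuliani}. Two difficulties arise on the hexagonal lattice. First, the loop states are generated by mirrors in three directions, while the usual chessboard estimate uses perpendicular mirrors on a torus (see \cite{Biskup}). Second, a wall between two loop states need not violate the ice rule. Its energy is then a sum of LR terms of both signs, which must be shown to be positive.

In this paper we resolve the first difficulty by a random folding argument in the infinite plane, and the second by a variational bound on the field energy. For the point dipole model of \cite{Source}, we obtain sixfold symmetry breaking for all $k_BT\le4\times10^{-4}D$. Here $D$ is the squared magnetic moment divided by the cube of the distance between nearest islands. We also treat islands of finite size and square spin ice, and we prove the separation of scales predicted in \cite{MM}. No simulation is used.

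\section{CELL METHOD OF CALCULATION}

\subsection{Islands and Mirrors}

Tile the plane $z=0$ by \emph{cells} of side $2$: equilateral triangles for hexagonal ice and squares for square ice. An island is centered at the midpoint of every side, with its axis perpendicular to that side. In the hexagonal case, nearest islands are at distance $1$, and the axes form a honeycomb with bond length $2/\sqrt3$. We set $D=k_B=1$.

Color the cells alternately white and black, and put $\sigma_i=1$ if the north pole of island $i$ is in the white cell and $\sigma_i=-1$ otherwise. Let $\sigma_i\rho_i$ be the magnetic charge of the island. The Hamiltonian is
\begin{equation}
\hatH=\sum_{i<j}J_{ij}\sigma_i\sigma_j,\qquad
J_{ij}=\iint\frac{d\rho_i(x)\,d\rho_j(y)}{|x-y|}.
\label{H}
\end{equation}

All islands are congruent and satisfy the following assumptions. The north pole is a nonzero positive charge distribution of bounded support and finite Coulomb energy. It is symmetric about the vertical plane through the axis. It is carried by the open vertical prism over the triangle spanned by the side and the center of the cell. The south pole is its mirror image across the side, with the opposite sign. Since islands are neutral, $|J_{ij}|\le Cr_{ij}^{-3}$, so the interaction is absolutely summable.

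These assumptions hold for uniformly magnetized convex islands that do not touch and are symmetric about the vertical planes along and across their axes. Small balls give exactly the point dipole model. A \emph{needle} of relative length $0<\lambda<1$ consists of charges $\pm1/\ell$ separated by $\ell=2\lambda/\sqrt3$. We spread these charges over small spheres, which does not change $J_{ij}$. The value $\lambda=0$ denotes point dipoles.

A \emph{mirror} is a vertical plane containing a side. The group $W$ generated by the reflections in mirrors acts simply transitively on cells. Each reflection $\Theta$ exchanges the colors, so it carries $\rho_i$ to $-\rho_{\Theta i}$ and preserves $J_{ij}$. Let $\Gamma$ be the group of translations in $W$. A probability measure is called \emph{invariant} if it is $\Gamma$-invariant.

Number the sides of one cell and transport the numbering by $W$. Adjacent cells then give their common side the same number. The \emph{label} of a cell $t$ is the list $s_t=(\sigma_{t,1},\sigma_{t,2},\dots)$ of its spins. Giving every cell the same label $s$ defines a $W$-invariant configuration $\sigma^s$.

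We use standard facts about absolutely summable interactions \cite{Georgii}. The free energy density exists and does not depend on boundary conditions. Invariant Gibbs states exist and minimize the free energy among invariant measures. Conditioning a Gibbs state on a tail event gives a Gibbs state. The entropy density is affine and upper semicontinuous. Finally, the Gibbs state is unique for $T>\sum_{j\ne i}|J_{ij}|$. By a phase transition we mean the failure of uniqueness at low temperature.

\subsection{Energy of a Periodic Configuration}

We separate the cells by Dirichlet conditions on the mirrors, a device familiar from field theory \cite{GRS}. Let $G$ be the Dirichlet Green function of the prism $t\times\mathbb R$, with singularity $1/|x-y|$. Let $q_b$ be the pole of island $b$ in this prism, taken with positive sign. Define
\begin{equation}
u(s)=\frac12\sum_{b,b'}s_bs_{b'}\iint G\,dq_b\,dq_{b'}.
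\end{equation}
The labels that minimize $u$ are called \emph{ground labels}. Fix one of them, $s^*$, and write $\sigma^*=\sigma^{s^*}$.

For periodic $\sigma$, let $\rho=\sum_i\sigma_i\rho_i$ and let $-\nabla\varphi$ be the sum of the fields of the islands, so that $-\Delta\varphi=4\pi\rho$. In each prism write
\begin{equation}
\varphi=G\rho+\chi,\qquad
X_t=\frac1{8\pi}\int_{t\times\mathbb R}|\nabla\chi|^2,
\end{equation}
where $G\rho$ involves only the charge in that prism.

\begin{lemma}\label{cell}
The energy of $\sigma$ per period exceeds that of $\sigma^*$ by
\begin{equation}
\sum_t\,[\,u(s_t)-u(s^*)+X_t\,],
\label{excess}
\end{equation}
where $t$ runs over one period. In particular, $\sigma^s$ is a ground state for every ground label $s$.
\end{lemma}

\begin{proof}
Let $\vec h_i$ be the field of $\rho_i$, so that $4\pi J_{ij}=\int\vec h_i\cdot\vec h_j$. The function $\sum_i|\vec h_i|$ is locally square integrable and is $O(1/|z|)$ at large $|z|$. We may therefore exchange sums and integrals. The energy per period equals $(8\pi)^{-1}\int|\nabla\varphi|^2$ over the prisms of one period, minus self-energies that do not depend on $\sigma$.

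In each prism, $\chi$ is harmonic and $G\rho$ vanishes on the walls. Their gradients are thus orthogonal, and the prism contributes $u(s_t)+X_t$. For $\sigma=\sigma^s$, the charge is odd under every reflection, so the field is normal to every mirror. Then $\varphi$ is constant on the walls, $\chi$ is constant, and $X_t=0$.
\end{proof}

Divide the ground labels into \emph{classes}. Except in Sec.~\ref{two}, each class is a single label. A pair of adjacent cells is \emph{good} if both carry ground labels of the same class. Otherwise the pair and its common side are \emph{bad}. We say that the classes are \emph{separated by a gap} $\delta>0$ if the excess energy (\ref{excess}) is at least $n\delta$ for every periodic configuration with $n$ disjoint bad pairs per period.

\section{PROBABILITIES OF DEFECTS}

In this section we show that a gap implies order at positive temperature. The general plan is the chessboard--Peierls argument of \cite{FILS}.

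Dilating the tiling by a factor of two about a vertex gives a tiling by \emph{blocks}. A block has four cells, at most four interior sides, and at most 12 spins, counting those on its boundary. There are four block tilings, and each side of a cell is interior to a block in two of them. Fix one tiling and identify its blocks by means of the group $W_2\subset W$ generated by reflections in their sides.

\subsection{Reflection of Patterns}

A \emph{letter} is either a configuration $b$ of a block or the symbol $\circ$, which leaves the block free. A \emph{pattern} $f$ assigns a letter $f_B$ to each block $B$, with only a finite number $|f|$ of letters different from the restriction $b^*$ of $\sigma^*$. Put
\begin{equation}
Z(f)=\sum_\sigma e^{-[\hatH(\sigma)-\hatH(\sigma^*)]/T},
\end{equation}
where the sum is over the finitely many configurations that agree with all letters other than $\circ$.

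Let $\Theta$ be the reflection in a side of a block. Denote by $f^+$ and $f^-$ the two $\Theta$-symmetric patterns that coincide with $f$ on one or the other side of the mirror. We claim that
\begin{equation}
Z(f)^2\le Z(f^+)Z(f^-).
\label{RP}
\end{equation}
For islands $i,j$ strictly on the positive side,
\begin{equation}
K_{ij}=-J_{i,\Theta j}=\iint\frac{d\rho_i(x)\,d\rho_j(y)}{|x-\Theta y|}.
\end{equation}
This matrix is positive semidefinite, because
\begin{equation}
\frac1{|x-\Theta y|}=\int\frac{d^2k}{2\pi|k|}\,
e^{ik\cdot(x_\parallel-y_\parallel)-|k|(x_\perp+y_\perp)},
\end{equation}
where $x_\perp$ and $y_\perp$ are distances to the mirror.

Split $\sigma-\sigma^*$ into its part $\tau^0$ on the mirror, its part $\tau^+$ on the positive side, and the reflection $\tau^-$ of the remaining part. Since $\sigma^*$ is symmetric, $\hatH(\sigma)-\hatH(\sigma^*)$ has the form
\begin{equation}
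V(\tau^0,\tau^+)+V(\tau^0,\tau^-)-K(\tau^+,\tau^-).
\end{equation}
The kernel $e^{K(\tau^+,\tau^-)/T}$ is positive semidefinite. Each letter constrains only $(\tau^0,\tau^+)$ or only $(\tau^0,\tau^-)$. The Cauchy--Schwarz inequality, applied first at fixed $\tau^0$ and then to the sum over $\tau^0$, gives (\ref{RP}).

\subsection{Random Folding}

For a block configuration $b$, let $-Tp(b)$ be the excess energy per block of the periodic configuration obtained from $b$ by $W_2$. Let $-Tp(\circ)$ be the free energy per block minus the energy per block of $\sigma^*$. Then $p(b^*)=0$ and $p(\circ)\ge0$.

\begin{lemma}\label{fold}
For every pattern, $\ln Z(f)\le\sum_Bp(f_B)$.
\end{lemma}

\begin{proof}
Assume $Z(f)>0$ and put $\Phi(f)=\ln Z(f)-\sum_Bp(f_B)$. Call a side of a block an \emph{interface} if it separates different letters, and let $I(f)$ be the number of interfaces. We first show that for every $\eta>0$ there is a constant $C_\eta$, independent of $f$, such that
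\begin{equation}
\Phi(f)\le\eta|f|+C_\eta I(f).
\label{rough}
\end{equation}

Partition the plane periodically into large rhombi of $M$ blocks, and allot each border spin to one of its two rhombi. Call a rhombus active if it contains a letter other than $b^*$. Only active rhombi contain spins that differ from $\sigma^*$. By summability, dropping the couplings between different rhombi changes $\hatH(\sigma)-\hatH(\sigma^*)$ by $o(M)$ per active rhombus. If we also drop the constraints imposed on each active rhombus by its neighbors, the resulting upper bound on $Z(f)$ factorizes.

An active rhombus filled with a single letter contributes $o(M)$ to the bound on $\Phi$, by the definition of $p$. There are at most $|f|/M$ such rhombi. Every other active rhombus contains an interface and contributes $O(M)$. Taking $M$ large gives (\ref{rough}).

Now define random patterns $f_0=f,f_1,f_2,\dots$. At each step, choose uniformly one side of a fixed block $B_0$, and replace $f_k$ by $f_k^+$ or $f_k^-$ for this mirror, with equal probabilities. The quantities $|f_k|$ and $\sum_Bp((f_k)_B)$ are conserved on average. Hence (\ref{RP}) and (\ref{rough}) give
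\begin{equation}
\Phi(f)\le\mathbb E\,\Phi(f_k)\le\eta|f|+C_\eta\,\mathbb E\,I(f_k).
\label{mart}
\end{equation}

It remains to show that $\mathbb E\,I(f_k)\to0$. A side $e$ lying in the chosen mirror is not an interface after the step. Any other side inherits its status from $e$ or from $\Theta e$, with equal probabilities. Consider therefore a walker on the sides of blocks. At each step it chooses a mirror $\Theta$ of $B_0$, is removed if it lies in that mirror, and otherwise moves from $e$ to $\Theta e$ with probability $1/2$. Its transition matrix is symmetric, so
\begin{equation}
\mathbb E\,I(f_k)=\sum_e\mathbb P_e(\text{the walker survives $k$ steps}),
\end{equation}
where $e$ runs over the finitely many interfaces of $f$.

Without removal, the position of the walker is $g_ke$, where $g_k$ is a lazy simple random walk on the Cayley graph of $W_2$. This graph is the honeycomb or the square lattice, so the walk is recurrent. Thus $g_ke$ is a side of $B_0$ infinitely often. At each such visit the walker is removed with probability at least $1/4$, and so it is removed almost surely. Letting $k\to\infty$ and then $\eta\to0$ in (\ref{mart}) gives $\Phi(f)\le0$.
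\end{proof}

\subsection{Passage to Infinite Volume}

Chessboard estimates on cubic lattices were transferred to general periodic Gibbs states in \cite{BK,HP}. The next argument follows the same idea.

\begin{lemma}\label{sides}
Let the classes be separated by a gap $\delta$, and put
\begin{equation}
\varepsilon=2^{12}e^{-\delta/T},\qquad x=(6\varepsilon)^{1/8}.
\end{equation}
If $x<1$, then in every invariant Gibbs state $\mu$ any $n$ given sides of cells are all bad with probability at most $x^n$.
\end{lemma}

\begin{proof}
Call a block bad if it has a bad interior side. For a bad block configuration $b$, the gap gives $p(b)\le-\delta/T$.

Let $\Lambda$ be a large rhombus of $M$ blocks. Replacing the spins outside its interior by $\sigma^*$ changes conditional probabilities in the interior by a factor of at most $e^{o(M)}$. The partition function with this boundary condition is $e^{Mp(\circ)+o(M)}$. Let $A$ be a set of blocks of $\Lambda$ not touching its border. Apply Lemma~\ref{fold} to the patterns that prescribe bad configurations on $A$ and are free on the rest of $\Lambda$. Since $p(\circ)\ge0$, we obtain, uniformly in $A$,
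\begin{equation}
\mu(\text{all blocks of $A$ are bad})\le\varepsilon^{|A|}e^{o(M)}.
\label{weak}
\end{equation}

To remove the last factor, fix a set $A$ of $m$ blocks and suppose that the probability on the left is $P>0$. The interior of $\Lambda$ contains $M'$ translates of $A$ by $2\Gamma$, with $M'$ of order $M$. The mean number of entirely bad translates is $M'P$. With probability at least $P/2$, there are therefore at least $M'P/2$ of them. Each translate meets at most $m^2$ translates, so we can then select $k=\lceil M'P/(2m^2)\rceil$ disjoint ones. By (\ref{weak}),
\begin{equation}
\frac P2\le\binom{M'}k\varepsilon^{mk}e^{o(M)}
\le\left(\frac{2em^2\varepsilon^m}{P}\right)^{k}e^{o(M)}.
\end{equation}
Letting $M\to\infty$ gives $P\le2em^2\varepsilon^m\le(6\varepsilon)^m$.

Finally, in one of the four block tilings at least half of the $n$ given sides are interior. They belong to at least $n/8$ different blocks.
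\end{proof}

\subsection{Contours}

\begin{lemma}\label{order}
Let the classes be separated by a gap $\delta$, and let $0<T\le\delta/35$. Then every invariant Gibbs state is a mixture of invariant Gibbs states $\mu_c$, indexed by classes $c$, such that for every cell $t$
\begin{equation}
\mu_c(s_t\notin c)\le e^{-\delta/(8T)}<0.013.
\label{main}
\end{equation}
\end{lemma}

\begin{proof}
Here $x<3.54\,e^{-\delta/(8T)}<1/20$. The sides of cells form a graph of degree at most six. Since $5x<1$, Lemma~\ref{sides} shows that almost surely there is no infinite path of bad sides.

A cycle of length $n$ enclosing $t$ contains one of the first $n$ sides crossed by a fixed straight row of cells starting at $t$. There are thus at most $n5^{n-1}$ such cycles. The mean number of bad cycles enclosing $t$ is at most
\begin{equation}
\sum_{n\ge3}n5^{n-1}x^n\le\frac{5x}{18}<e^{-\delta/(8T)}.
\label{peierls}
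\end{equation}

Call a cell exterior if no bad cycle encloses it. Such cells exist almost surely, because the components of bad sides are finite and only finitely many of them enclose a given cell. Join cells into clusters through good pairs. A finite cluster is enclosed by a bad cycle, and two infinite clusters would be separated by an infinite bad path. The exterior cells therefore form the unique infinite cluster, and their labels belong to one class.

Let $\Omega_c$ be the event that the cells with labels in $c$ contain an infinite set connected through sides. It is an invariant tail event, and almost surely exactly one $\Omega_c$ occurs. Conditioning on these events decomposes the state into invariant Gibbs states $\mu_c$. Applying (\ref{peierls}) to $\mu_c$ itself gives (\ref{main}).
\end{proof}

In all cases below, spin reversal and rotations about the center of a cell permute the classes transitively. A state $\mu_c$ then exists for every class, and (\ref{main}) shows that these states are different.

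\section{RESULTS AND DISCUSSION}

\subsection{Square Spin Ice}

We begin with the simpler lattice, whose geometry is close to that of \cite{FILS,FS}.

\begin{theorem}
Square spin ice with LR interaction has exactly two periodic ground states, with labels $\pm(1,-1,1,-1)$. They are separated by a gap $\delta>0$. For $0<T\le\delta/35$, each gives rise to a Gibbs state satisfying (\ref{main}).
\end{theorem}

\begin{proof}
Number the sides cyclically, and put $w=\iint G\,dq_1dq_2$ and $w'=\iint G\,dq_1dq_3$. Since $G>0$, we have $w'>0$. Let $\bar y$ be the image of $y$ in the diagonal plane that exchanges sides 2 and 3. The poles $q_1$ and $q_2$ lie in the same half of the prism. There $G(x,y)-G(x,\bar y)$ is the Dirichlet Green function of that half and is positive. Hence $w>w'$.

Up to a constant, $u=-4w+2w'$ for the alternating labels, and $u$ equals $-2w'$, $0$, or $4w+2w'$ for the others. The two alternating labels differ in every entry, so they cannot occupy adjacent cells. Every bad pair thus contains a cell with another label. Lemma~\ref{cell} gives the gap $\delta=4(w-w')$, and Lemma~\ref{order} applies.
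\end{proof}

\subsection{Hexagonal Spin Ice}

The staggered magnetic charge of a triangular cell is $Q_t=\sigma_{t,1}+\sigma_{t,2}+\sigma_{t,3}$. Six labels obey the ice rule $Q=\pm1$. In the corresponding configurations $\sigma^s$, the moments circulate around two thirds of the hexagons. These are the $\sqrt3\times\sqrt3$ loop states of \cite{MM,CMT}.

\begin{theorem}\label{hex}
The periodic ground states of hexagonal spin ice with LR interaction are exactly the six loop states. They are separated by a gap $\delta>0$. For $0<T\le\delta/35$, each gives rise to an invariant Gibbs state satisfying (\ref{main}), and every invariant Gibbs state is a mixture of states with this property. For point dipoles and needles, $0\le\lambda<1$, one can take
\begin{equation}
\delta=0.015\,(1-\lambda^2)^2.
\label{gap}
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas~\ref{cell} and \ref{order}, it suffices to find the ground labels and the gap.

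\emph{1. Ice rule.} By the symmetry of the cell,
\begin{equation}
u=\text{const}+\frac w2Q^2,\qquad w=\iint G\,dq_1dq_2>0.
\end{equation}
The ground labels are those with $Q=\pm1$, and any other label costs $4w$.

\emph{2. Adjacent cells with different labels.} Let $t$ and $t'$ share side 1, say, and put $d_b=\sigma_{t,b}-\sigma_{t',b}$. Then $d_1=0$. If the labels differ, either $|d_2+d_3|\ge2$ or $|d_2-d_3|=4$. In the first case put $n=3$ and $d=d_2+d_3$. In the second put $n=6$ and $d=d_2-d_3$.

Use polar coordinates $(r,\vartheta)$ centered at the vertex of $t$ opposite to side 1, with sides 2 and 3 at $\vartheta=0$ and $\vartheta=\pi/3$. In the prism over $t$ define
\begin{equation}
\psi=\sin n\vartheta\int_{-\infty}^{\infty}c(k)R_k(r)\cos kz\,dk,
\end{equation}
where $R_k(r)=I_n(kr)/I_n(k)$, $I_n$ is the modified Bessel function, and $c\ge0$ is an even function chosen below. The function $\psi$ is harmonic and vanishes above sides 2 and 3. Extend it evenly to $t'$ and by zero elsewhere.

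Since $\psi$ is harmonic in each prism, $\nabla\psi$ is orthogonal to $\nabla(G\rho)$. Hence $\int\nabla\chi\cdot\nabla\psi=4\pi\int\psi\,d\rho$. Under $\vartheta\to\pi/3-\vartheta$, which exchanges $q_2$ and $q_3$, the function $\psi$ is even for $n=3$ and odd for $n=6$. The cells have opposite colors, so $\int\psi\,d\rho=\pm d\int\psi\,dq_2$. The Cauchy--Schwarz inequality gives
\begin{equation}
X_t+X_{t'}\ge2\pi d^2\,\frac{\left(\int\psi\,dq_2\right)^2}{\int|\nabla\psi|^2}.
\label{test}
\end{equation}

The pole $q_2$ lies in $0<\vartheta<\pi/6$, where $\sin n\vartheta>0$ for both values of $n$. Take $c$ smooth, nonzero, and supported so close to $k=0$ that $\cos kz>0$ on the pole. The right-hand side of (\ref{test}) is then positive and does not depend on the other spins. Together with step 1, this proves the existence of a gap for every allowed island shape.

\emph{3. Value of $w$ for needles.} The prism contains the ball of radius $1/\sqrt3$ about the center of the cell, so $G$ dominates the Green function of this ball. The poles are at distance $v/\sqrt3$ from the center and $v$ from each other, where $v=1-\lambda$. The image formula for the ball gives
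\begin{equation}
\ell^2w\ge\frac1v-\frac1{\sqrt{v^2+(1-v^2)^2/3}}\ge\frac{(1-v^2)^2}6.
\end{equation}
The last inequality holds because the expression under the root is at most $1$. Thus $4w\ge(2-\lambda)^2/2\ge1/2$.

\emph{4. Value of (\ref{test}) for needles.} Write $I_n(\xi)=\xi^nF(\xi)$. Comparison of power series gives $0\le F'/F\le\xi/(2n+2)$ for $\xi\ge0$. Therefore $R_k(r)\ge r^n$ for $r\ge1$, and
\begin{equation}
R_k(2)\le2^ne^{3k^2/(4n+4)},\quad
\frac{2R_k'(2)}{R_k(2)}\le n+\frac{2k^2}{n+1}.
\end{equation}
Let $\mathcal E(k)$ be the integral over $t$ of $|\nabla\psi_k|^2+k^2\psi_k^2$, where $\psi_k=R_k(r)\sin n\vartheta$. Enlarge $t$ to the sector $r\le2$ and use $\Delta\psi_k=k^2\psi_k$. Green's formula yields
\begin{equation}
\mathcal E(k)\le\frac\pi3R_k(2)R_k'(2)\le\frac{\pi n}6\,4^ne^{\alpha k^2},
\end{equation}
where $\alpha=(3n+4)/[2n(n+1)]$. Choose now $c(k)=e^{-\alpha k^2}$. Parseval's identity, applied to both cells, gives
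\begin{equation}
\int|\nabla\psi|^2=4\pi\int c^2\mathcal E\,dk
\le\frac{2\pi^2n}3\,4^n\sqrt{\frac\pi\alpha}.
\end{equation}

The pole $q_2$ has charge $1/(2y)$ and is centered at $re^{i\vartheta}=1+iy$, $z=0$, where $y=\lambda/\sqrt3$. By the mean value property,
\begin{equation}
\int\psi\,dq_2\ge L_n\sqrt{\frac\pi\alpha},\qquad
L_n=\frac{\operatorname{Im}(1+iy)^n}{2y}.
\end{equation}
Here $L_3=(3-y^2)/2\ge4/3$ and $L_6=(3-y^2)(1-3y^2)\ge8(1-\lambda^2)/3$. Substitution into (\ref{test}) gives $X_t+X_{t'}\ge3d^2L_n^2/(n4^n\sqrt{\pi\alpha})$. For $n=3$ this yields
\begin{equation}
X_t+X_{t'}\ge\frac1{9\sqrt{13\pi/24}}>0.085,
\label{three}
\end{equation}
and for $n=6$,
\begin{equation}
X_t+X_{t'}\ge\frac{(1-\lambda^2)^2}{72\sqrt{11\pi/42}}>0.015\,(1-\lambda^2)^2.
\end{equation}

Together with step 3, this proves (\ref{gap}) for $\lambda>0$. As $\lambda\to0$, the couplings converge to those of point dipoles under a common bound $Cr_{ij}^{-3}$. The energy of every periodic configuration converges, so the gap inequality also holds at $\lambda=0$.
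\end{proof}

The theorem has a direct consequence for samples with free boundaries, such as those of \cite{Source}. Take any growing sequence of samples in which the fraction of boundary spins tends to zero. Their distributions, averaged over translations in $\Gamma$, accumulate only at invariant Gibbs states. For $T\le\delta/35$ and every $\gamma\in\Gamma$, inequality (\ref{main}) then gives
\begin{equation}
\liminf_{N\to\infty}\frac1N\sum_i\langle\sigma_i\sigma_{i+\gamma}\rangle
\ge1-4e^{-\delta/(8T)}>0.94,
\end{equation}
where both spins are taken in the sample. This bound depends neither on the distance $|\gamma|$ nor on the shape of the sample.

Inequality (\ref{main}) also bounds the entropy per spin by the binary entropy of $e^{-\delta/(8T)}$. The LR interaction thus removes all the residual entropy of the nearest neighbor model.

The ferromagnetic exchange added in \cite{CMT,CT} couples only spins of the same cell. It increases $w$ and leaves $K$ unchanged, so Theorem~\ref{hex} holds for that model too.

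\subsection{Two Scales of Ordering}\label{two}

The gap (\ref{gap}) closes as $\lambda\to1$, but the bound (\ref{three}) does not. We now show that this reflects the actual behavior of the model. Define the magnetic order parameter of a cell by
\begin{equation}
\mathcal M=\tfrac12\langle\sigma_{t,1}+\omega\sigma_{t,2}+\omega^2\sigma_{t,3}\rangle,
\quad\omega=e^{2\pi i/3}.
\end{equation}
In a loop state $|\mathcal M|=1$. Let $S$ denote the entropy per spin.

Configurations with $Q_t=1$ for all $t$ are dimer coverings of the honeycomb, the dimers being the spins $\sigma_i=-1$ \cite{MM,CMT}. We use the following known result \cite{Sheffield,KOS}. Among invariant measures on these coverings, exactly one, $\nu$, has maximal entropy. It gives each dimer probability $1/3$, and its entropy per spin is $S_{\rm d}\approx0.1077$.

\begin{theorem}\label{scales}
Consider hexagonal spin ice of point dipoles or needles, and put $\delta_Q=0.085$.

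(a) For all $0\le\lambda<1$ and $0<T\le\delta_Q/35$, every invariant Gibbs state is a mixture of invariant Gibbs states $\mu_\pm$ with
\begin{equation}
\mu_\pm(Q_t\ne\pm1)\le e^{-\delta_Q/(8T)}.
\end{equation}
States of both signs exist.

(b) Let $\lambda\to1$ and $T/(1-\lambda)^2\to0$. Then $|\mathcal M|\to1$ and $S\to0$ in the ordered states of Theorem~\ref{hex}.

(c) Let $\lambda\to1$, $T\to0$, and $T/(1-\lambda)^2\to\infty$. Then $\mathcal M\to0$ and $S\to S_{\rm d}$ for any choice of invariant Gibbs states.
\end{theorem}

\begin{proof}
Divide the ground labels into two classes according to $Q$. Since $Q_t-Q_{t'}=d_2+d_3$, step 3 and (\ref{three}) show that these classes are separated by the gap $\delta_Q$. The case $\lambda=0$ follows by the same limit as before. Lemma~\ref{order} gives (a). Part (b) follows from (\ref{main}) and (\ref{gap}).

For (c), we first show that for $\lambda\ge1/2$ the energies per spin of all dimer coverings agree to within $C(1-\lambda)^2$. We use the multipole idea of \cite{MM} and the splitting $\sigma_i=1/3+\tau_i$ known as fragmentation \cite{Frag}. In each cell, the values of $\tau$ are a permutation of $(2/3,2/3,-4/3)$. The sum $\sum_{j\ne i}J_{ij}$ does not depend on $i$, and $\tau$ has zero spatial mean. The term of (\ref{H}) linear in $\tau$ therefore has zero density.

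The quadratic term is the Coulomb energy of the poles $\pm\tau_i/\ell$, with pairs in the same needle omitted. Restoring these pairs adds an energy density that is the same for all coverings. The pairs within one cell also give a fixed contribution. The three poles in a cell form a neutral cluster of diameter $1-\lambda$, so different clusters at distance $r$ interact with energy at most $C(1-\lambda)^2r^{-3}$ in absolute value. In a rhombus of side $L$, the incomplete clusters on the border contribute only $O(L\ln L)$. Summing over clusters proves the claim.

The loop states with $Q=1$ are dimer coverings. Hence the energy per spin of $\nu$ exceeds the ground state value by at most $C(1-\lambda)^2$. No invariant measure has energy below the ground state value, as one sees by repeating large patches periodically and applying Lemma~\ref{cell}. Since $\mu_+$ minimizes the free energy,
\begin{equation}
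S(\mu_+)\ge S_{\rm d}-C(1-\lambda)^2/T.
\label{entropy}
\end{equation}

By (a), every weak limit point of $\mu_+$ is supported on dimer coverings. By (\ref{entropy}) and upper semicontinuity, its entropy is at least $S_{\rm d}$, so it equals $\nu$. Thus $\mu_+\to\nu$, $S(\mu_+)\to S_{\rm d}$, and $\langle\sigma_i\rangle\to1/3$ for all $i$, which gives $\mathcal M\to0$. Spin reversal gives the same conclusions about $S$ and $\mathcal M$ for $\mu_-$. Both quantities are affine in the state, so (c) follows.
\end{proof}

\section{CONCLUSIONS}

Hexagonal spin ice with untruncated dipole interaction has a unique Gibbs state at high temperature and six magnetically ordered ones at low temperature. This proves the existence of the transition reported in \cite{Source,MM,CMT}, identifies the broken symmetry, and extends the result to islands of finite size. For long needles, Theorem~\ref{scales} shows that the last $0.1077$ of entropy per spin is released on the scale $(1-\lambda)^2$, far below the onset of charge order.

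Our temperature bounds are two to three orders of magnitude below the transition temperatures found in simulations. The method does not determine the order of the transitions or the singularity of the specific heat, and we have not shown that the Gibbs state associated with each loop state is unique. Theorem~\ref{scales}(c) is a limiting statement. Whether $\mathcal M$ vanishes exactly in a charge-ordered temperature interval at fixed $\lambda<1$ remains to be proved.

\end{document}
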